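# Nonsmoothable cyclic actions on spin and definite 4-manifolds: a uniform bound on the prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiyono showed that every closed simply connected spin 4-manifold other than $S^4$ and $S^2\times S^2$ has a nonsmoothable, homologically trivial, pseudofree, locally linear $\mathbb Z_p$-action once the prime $p$ exceeds a bound that grows linearly with $b_2$. We show that $p\ge19$ always suffices. The primes $11$ and $17$ also work, except possibly for one manifold. For definite 4-manifolds with $b_2\ge2$, we show that such an action exists if and only if $p\ge5$.

## 1. Introduction

Throughout, $X$ is a closed, oriented, simply connected topological 4-manifold, $p$ is a prime, and $G=\mathbb Z_p$. Call a $G$-action on $X$ *admissible* if it is locally linear, homologically trivial and pseudofree (that is, it has finitely many fixed points). Call it *nonsmoothable* if it is not smooth in any smooth structure on $X$. Let $NS(X)$ be the set of primes for which $X$ has a nonsmoothable admissible action.

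### Previous results

Edmonds [E, Theorem 6.4] constructed admissible actions on every $X$ for every $p\ge5$. So $NS(X)$ contains all $p\ge5$ if $X$ itself has no smooth structure.

For smoothable spin manifolds, the best results I know are Kiyono's [K].

* If $X$ is spin and is not $S^4$ or $S^2\times S^2$, then $NS(X)$ contains every prime
$$p\ \ge\ 12\left\lfloor \tfrac12\big(\max\{b_2^+,b_2^-\}+1\big)\right\rfloor-5 .$$
* $NS(\#^nS^2\times S^2)$ contains all $p\ge7$ if $n=2$, and all $p\ge19$ if $n\ge3$.
* $11\in NS(K3\,\#\,t(S^2\times S^2))$ for $0\le t\le3$.

For $K3$ this gives $p=11$ and $p\ge127$. Montague [M] later obtained related examples on manifolds with boundary.

For definite manifolds, Hambleton and Lee [HL] proved that a smooth admissible action has the fixed point data of an equivariant connected sum of linear actions on $\mathbb{CP}^2$. It follows that a $\mathbb Z_5$-action of Edmonds and Ewing [EE] on $\mathbb{CP}^2\#\mathbb{CP}^2$ is nonsmoothable. Baraglia [B2] recently proved that, for smooth actions, the weights of equivariant line bundles also agree with those of such a connected sum.

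### New results

**Theorem A.** *Let $X$ be spin and not homeomorphic to $S^4$ or $S^2\times S^2$.*

1. *$NS(X)$ contains every prime $p\ge19$.*
2. *If $X\not\cong\#^3S^2\times S^2$, then $NS(X)$ also contains $11$ and $17$.*
3. *If $X\not\cong\#^3S^2\times S^2$ and $\min\{b_2^+,b_2^-\}\le\frac98|\sigma(X)|+5$, then $NS(X)$ also contains $13$.*

*In particular, $NS(K3)$ contains every prime $p\ge11$.*

**Theorem B.** *If $X$ is definite and $b_2(X)\ge2$, then $NS(X)$ is exactly the set of primes $p\ge5$. For $X=\#^n\mathbb{CP}^2$ with $n\ge2$ and $p\ge7$, the nonsmoothable action can be chosen to have the same fixed point data as a smooth action.*

Theorem A handles all but at most three spin manifolds when $p=11$ or $p\ge17$. Section 5 shows that the obstruction we use fails on infinitely many manifolds for each of the other odd primes $3,5,7,13$. We do not settle the case of $S^2\times S^2$, or that of smoothable manifolds with odd indefinite form.

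The proof of Theorem A follows Kiyono's framework. We assemble fixed point data from linear actions on $\pm\mathbb{CP}^2$ and violate an orbifold $10/8$ inequality. Kiyono does not control the Dirac index of the pieces that carry the signature, and varies only two further pieces. The new step is to construct pieces of signature $-16$ with few fixed points and positive index.

For Theorem B we keep the fixed point data of a smooth action, but twist the handle construction of [E, EE] by an element of $SO_2(\mathbb F_p)$. The obstruction is the vanishing of equivariant Dirac indices, as used in [B2].

## 2. Fixed point data and the index

In Sections 2–5, $p$ is odd. Fix a generator $g$ of $G$ and put
$$\zeta=e^{2\pi i/p},\qquad [a]=\zeta^a-\zeta^{-a},\qquad h=\tfrac{p-1}2,\qquad H=\{1,\dots,h\}\subset\mathbb F_p .$$
Let $\mathbb C_a$ be the representation on which $g$ acts by $\zeta^a$. A fixed point has *type* $\langle a,b\rangle$ if its oriented local representation is $\mathbb C_a\oplus\mathbb C_b$. Thus $\langle a,b\rangle=\langle b,a\rangle=\langle -a,-b\rangle$. We write $-\langle a,b\rangle$ for $\langle a,-b\rangle$. Two points of opposite types form a *cancelling pair*.

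The *data* $\mathcal D$ of an admissible action is the list of types of its $\chi(X)$ fixed points. The $G$-signature formula, which holds for locally linear actions (see [EE]), says that
$$\sigma(X)=-\sum_{\langle a,b\rangle\in\mathcal D}\cot\frac{\pi ax}p\cot\frac{\pi bx}p\qquad(x\in\mathbb F_p^*).\tag{1}$$

Let $L$ be an equivariant line bundle whose fibre is $\mathbb C_{w_i}$ at the $i$-th fixed point, which has type $\langle a_i,b_i\rangle$. The $w_i$ are the *weights* of $L$. Put
$$\lambda(X,L)=\sum_i\frac{\zeta^{w_i}}{[a_i][b_i]}.\tag{2}$$
Suppose the action is smooth and $L$ is the determinant of an equivariant spin$^c$ structure. By the Atiyah–Singer Lefschetz formula, $\lambda(X,L)$ is then the trace of $g^2$ on the Dirac index (see [B2, §2]).

### The obstruction

Let $\varepsilon:\mathbb F_p\to\{0,\pm1\}$ be the odd function equal to $1$ on $H$. Define
$$\mu\langle a,b\rangle=\sum_{x\ne0}\varepsilon(ax)\varepsilon(bx),\qquad S\langle a,b\rangle=\frac1{p-1}\sum_{x\neq0}\cot\frac{\pi ax}p\cot\frac{\pi bx}p,$$
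and extend both additively to lists of types. Both vanish on cancelling pairs, and (1) gives $S(\mathcal D)=-\sigma(X)$. The *index* of an admissible action is
$$I=-\tfrac18\big(\sigma(X)+\mu(\mathcal D)\big).$$

**Lemma 2.1.** *If $X$ is spin and the action is smooth, then $I$ is the complex dimension of the $G$-invariant part of the Dirac index.*

*Proof.* Since $p$ is odd, the action lifts uniquely to the spin structure. Summing a geometric series gives
$$\sum_y\varepsilon(y)\zeta^{2xy}=\frac{1-\zeta^x}{1+\zeta^x}=-i\tan\frac{\pi x}p .$$
Write $\alpha=\pi ax/p$ and $\beta=\pi bx/p$. By Parseval's identity, $p\,\mu\langle a,b\rangle=\sum_{x\ne0}\tan\alpha\tan\beta$. Summing the identity
$$\tan\alpha\tan\beta+\cot\alpha\cot\beta=2\csc2\alpha\csc2\beta+2\cot2\alpha\cot2\beta$$
over $x\ne0$ now gives
$$\sum_{x\ne0}\frac1{[ax][bx]}=-\frac14\sum_{x\ne0}\csc2\alpha\csc2\beta=-\frac18\Big(p\,\mu\langle a,b\rangle-(p-1)S\langle a,b\rangle\Big).$$
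By (2) with all weights zero, the traces of the nontrivial elements of $G$ on the Dirac index add up to $-\frac18(p\,\mu(\mathcal D)+(p-1)\sigma)$. The identity has trace $-\sigma/8$. The average over $G$ is $I$. ∎

**Proposition 2.2.** *Let $X$ be spin with $n=b_2^+(X)\ge1$. An admissible action on $X$ is nonsmoothable if $I\ge n$, or if $I=n-1\ge4$.*

The first case is the inequality of Fukumoto and Furuta [FF] used in [K].

*Proof.* A *Furuta–Mahowald class of level $(m,n)$* is a stable $\mathrm{Pin}(2)$-map $S^{m\mathbb H}\to S^{n\widetilde{\mathbb R}}$ whose restriction to $S^0$ is the standard inclusion. Its existence forces $n\ge2m+1$ if $m\ge1$ [F], and $n\ge2m+2$ if $m\ge2$ [HLSX, §1.3].

Suppose the action is smooth, and choose an invariant metric. The Seiberg–Witten map of the spin structure is $\mathrm{Pin}(2)\times G$-equivariant. Restrict it to the $G$-fixed subspaces. The restriction is still a $\mathrm{Pin}(2)$-equivariant compact perturbation of a linear Fredholm map, and it satisfies the same a priori bound.

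By Lemma 2.1 and homological triviality, its linear part has index $\frac I2\mathbb H-n\widetilde{\mathbb R}$. In particular $I$ is even. Furuta's finite-dimensional approximation (see [HLSX, §1.2]) therefore gives a class of level $(I/2,n)$. Either hypothesis contradicts the bounds above. ∎

### Realization

For $a,b,c\in\mathbb F_p^*$ with $a+b+c=0$, define the *triangle*
$$T(a,b)=\langle a,b\rangle+\langle a,c\rangle+\langle b,c\rangle=\langle a,b\rangle-\langle a,a+b\rangle-\langle b,a+b\rangle .$$
The linear action on $\mathbb{CP}^2$ with weights $(0,a,-b)$ has data $-T(a,b)$. The same action on $\overline{\mathbb{CP}^2}$ has data $T(a,b)$. Put
$$N(a,b)=\#\{x\in\mathbb F_p^*: ax,\,bx,\,cx\in H\},\qquad N(q)=N(1,q),$$
so that $N(a,b)=N(b/a)$.

The sum of the pairwise products of three signs is $3$ if the signs agree, and $-1$ otherwise. The signs $\varepsilon(ax),\varepsilon(bx),\varepsilon(cx)$ agree for $2N(a,b)$ values of $x$. Hence
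$$\mu(T(a,b))=8N(a,b)-(p-1).\tag{3}$$

A *configuration* $C$ consists of $m_+$ positive triangles $T(a,b)$, $m_-$ negative triangles $-T(a,b)$, and a choice of $d$ disjoint cancelling pairs among their points. Define
$$s(C)=m_+-m_-,\qquad e(C)=m_++2m_--d,\qquad I(C)=\sum\pm\Big(\frac p8-N(a,b)\Big),$$
where the sum runs over the triangles with their signs. All three quantities are additive under disjoint union. The number of uncancelled points is $s+2e$.

We use the following consequence of the Edmonds–Ewing realization theorem [EE].

**Proposition 2.3** (Kiyono [K, Proposition 2.5]). *Let $p\ge5$, and let $C$ be a configuration with $s(C)=-\sigma(X)$ and $e(C)\le b_2^+(X)+1$. Then $X$ has an admissible action whose data are the uncancelled points of $C$ together with $b_2^+(X)+1-e(C)$ arbitrarily prescribed cancelling pairs.*

Kiyono's numerical hypothesis is that the total number of points equals $\chi(X)$, which is the case here. (In the statement in the arXiv version, $r+s$ is a misprint for the $r-s$ used in its proof.) By (3), the resulting action has index $I(C)$.

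## 3. Building blocks

Directly from the definition,
$$N(1)=h-\lfloor p/4\rfloor,\qquad N(2)=\lfloor p/4\rfloor-\lfloor p/6\rfloor .$$
So Kiyono's configuration $B=T(1,2)-T(1,1)$, with no pairs cancelled, has
$$s(B)=0,\qquad e(B)=3,\qquad I(B)=2l\quad\text{for }p=12l\pm1,\ 12l\pm5.\tag{4}$$
Thus $I(B)\ge4$ for $p\ge19$, and $I(B)\ge6$ for $p\ge31$.

A *chain* is a sequence of positive triangles in which each $T(a,b)$ is followed by $T(a,a+b)$ or $T(b,a+b)$. We cancel the first point of each triangle against the second or third point of its predecessor. A chain of length $J\ge1$ therefore has $s=J$ and $e=1$.

**Lemma 3.1.** *Let $J\ge2$ be even and $p>2J+1$. The chain*
$$F_J=\big(T(2,1),\,T(2,3),\,\dots,\,T(2,2J-1)\big)$$
*satisfies*
$$I(F_J)\ \ge\ \frac{J\,(p-4J-4)}{8(2J+1)}.$$

*Proof.* Put $r=2J+1$ and $M=\sum_{j=1}^JN(2,2j-1)$. The number $N(2,2j-1)$ counts the $x$ with
$$2x\in H,\qquad (2j-1)x\in H,\qquad (2j+1)x\notin H .$$
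Represent $2x$ by an integer $u\in[1,h]$, and let $\eta\in\{0,1\}$ be the parity of $u$. For $1\le j\le J+1$, the nonzero residue $(2j-1)x$ is represented by the integer
$$y_j=\tfrac12\big((2j-1)u+\eta p\big).$$

Since $y_{j+1}-y_j=u<p/2$, the last two conditions on $x$ hold exactly when $(y_j,y_{j+1})$ contains an odd multiple of $p/2$. Equivalently, $(2j-1)u<mp<(2j+1)u$ for an integer $m$ with $m+u$ odd. Such an $m$ is unique. Summing over $j$ gives
$$M=\#\{(m,u)\in\mathbb Z^2:\ 1\le m\le J,\ \ mp/r<u\le h,\ \ m+u\text{ odd}\}.$$

Fix $m$. Among the integers of parity opposite to $m$, let $u_m$ be the least one exceeding $mp/r$, and let $v_m$ be the greatest one not exceeding $h$. Since $mp/r<h+1$, we have $u_m\le v_m+2$. So $m$ contributes exactly $(v_m-u_m)/2+1$ to $M$.

The $v_m$ alternate between $h$ and $h-1$, so $\sum v_m=Jp/2-J$. The integers $ru_m-mp$ are positive and odd. They are distinct modulo $r$, because $\gcd(p,r)=1$. Their sum is therefore at least $1+3+\dots+(2J-1)=J^2$, which gives
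$$\sum u_m\ge\frac1r\Big(\frac{pJ(J+1)}2+J^2\Big).$$
It follows that
$$I(F_J)=\frac{Jp}8-M\ \ge\ -\frac{Jp}8-\frac J2+\frac{pJ(J+1)}{4r}+\frac{J^2}{2r}=\frac{J(p-4J-4)}{8r}.\qquad∎$$

For small primes we use periodic chains. In terms of $q=b/a$, the two allowed steps are $q\mapsto q+1$ and $q\mapsto1+q^{-1}$. Any sequence in $\mathbb F_p\setminus\{0,-1\}$ built from these steps defines a chain.

Each row of the following table is a closed cycle of such steps, so it defines chains of every length. The third column lists the sets $\{x\in H: qx\in H,\ (q+1)x\notin H\}$, whose sizes are the numbers $N(q)$.

| $p$ | cycle of values $q$ | sets counted by $N(q)$ | $N(q)$ |
|---|---|---|---|
| 11 | 4 | {4} | 1 |
| 13 | 10, 5, 9 | {3}, {6}, {2,5,6} | 1, 1, 3 |
| 17 | 6, 7 | {4,7}, {6,8} | 2, 2 |
| 19 | 6, 7, 8, 13, 4 | {7}, {4,6,9}, {8}, {5,8,9}, {2,6,7} | 1, 3, 1, 3, 3 |
| 23 | 4, 7, 8 | {7,8}, {8,11}, {4,7,9,10} | 2, 2, 4 |
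| 29 | 6 | {7,11,12} | 3 |
| 31 | 4, 9, 10, 11, 18, 19, 20, 21 | {10,11}, {5,8,11,12,14,15}, {10,13}, {4,7,12,15}, {6,9,11,14}, {4,7,12,15}, {10,13}, {5,8,11,12,14,15} | 2, 6, 2, 4, 4, 4, 2, 6 |

**Lemma 3.2.** *For every prime $p\ge19$ there are configurations $E$ and $E'$ with*
$$s(E)=16,\quad e(E)\le2,\quad I(E)\ge2,$$
$$s(E')=16,\quad e(E')\le4,\quad I(E')\ge3.$$

*Proof.* For $p=19,23,29,31$, let $E$ consist of the first 16 triangles of the periodic chain in the table. The sums of the $N(q)$ are $34,42,48,60$ respectively. So $I(E)=2p-\sum N(q)$ equals $4,4,10,2$. Since $e(E)=1$, we can take $E'=E\sqcup B$.

Now let $p\ge37$. Lemma 3.1 gives
$$I(F_8)\ge\frac{p-36}{17}>0,\qquad I(F_{16})\ge\frac{2(p-68)}{33}>-2 .$$
Both indices are integers, so $I(F_8)\ge1$ and $I(F_{16})\ge-1$. Take $E=F_8\sqcup F_8$ and $E'=F_{16}\sqcup B$, and use $I(B)\ge6$. ∎

## 4. Proof of Theorem A

By Edmonds's theorem we may assume that $X$ is smoothable. By Rokhlin's theorem we can orient $X$ so that $\sigma(X)=-16k$ with $k\ge0$. Put $n=b_2^+(X)=\min\{b_2^+,b_2^-\}$.

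If $k\ge1$, then $n\ge2k+1$ by [F]. If $k=0$, then $X\cong\#^nS^2\times S^2$ by Freedman's classification, and $n\ge2$ by hypothesis.

By Propositions 2.2 and 2.3, it suffices to find a configuration with
$$s=16k,\qquad e\le n+1,\qquad\text{and either } I\ge n\ \text{ or }\ I=n-1\ge4.\tag{5}$$

**(1) The primes $p\ge19$.** Write $n=2k+t$, so $t\ge1$.

If $t=1$, then $k\ge1$. Take $E'$ and $k-1$ copies of $E$. Then $e\le2k+2=n+1$ and $I\ge2k+1=n$.

If $t\ge2$, put $j=\lfloor(t+1)/3\rfloor\ge1$. Take $k$ copies of $E$ and $j$ copies of $B$. Then
$$e\le2k+3j\le n+1,\qquad I\ge2k+4j\ge2k+3j+1\ge n .$$

**(2) The primes $11$ and $17$.** Along the periodic chain, $N$ has a constant value $\nu$, equal to $1$ for $p=11$ and $2$ for $p=17$. In both cases $N(1)=\nu+2$.

Put $y=\lfloor n/2\rfloor\ge1$. Take the chain of length $16k+y$ and $y$ copies of $-T(1,1)$. Then
$$s=16k,\qquad e=1+2y\le n+1,\qquad I=(2p-16\nu)k+2y\ge2k+2y .$$
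So $I\ge n$ if $k\ge1$ or $n$ is even. Otherwise $k=0$ and $I=n-1$, and (5) holds unless $n=3$.

**(3) The prime $13$.** The hypothesis says that $n\le18k+5$.

For integers $z\ge0$ and $x\ge2z+1$, we build a configuration $C(x,z)$ from $x$ positive triangles with $N=1$ and $z$ with $N=3$. Take the initial segment of the chain $10,5,9,10,5,9,\dots$ that has $z$ terms equal to $9$ and $\min\{x,2z+2\}$ other terms. Supply the remaining triangles as chains $(10,5)$ and at most one chain $(10)$. Then
$$s=x+z,\qquad e=\lceil x/2\rceil-z,\qquad I=(5x-11z)/8 .$$

Suppose $n\le10k$. Put $i=\lceil n/2\rceil-k$, so that $1\le i\le4k$. The configuration $C(12k+i,\,4k-i)$ has $s=16k$ and
$$I=2k+2i\ge n,\qquad e=2k+i+\lceil i/2\rceil\le2k+2i\le n+1 .$$

Suppose $10k<n\le18k+5$. Put $y=\lfloor n/2\rfloor-5k$, so that $0\le y\le4k+2$ and $16k+y\ge1$. Take $C(16k+y,0)$ and $y$ copies of $-T(1,1)$. Since $N(1)=3$, we get $s=16k$ and
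$$I=10k+2y=2\lfloor n/2\rfloor,\qquad e=8k+\lceil y/2\rceil+2y\le10k+2y+1\le n+1 .$$
So (5) holds unless $n=3$, which here forces $k=0$. ∎

## 5. The limit of the obstruction

**Proposition 5.1.** *Let $p\in\{3,5,7,13\}$. Every admissible action on $\#^nS^2\times S^2$ has $|I|\le\frac45(n+1)$.*

*Proof.* The numbers $S\langle a,b\rangle$ and $\mu\langle a,b\rangle$ depend only on $q=b/a$. They are unchanged by $q\mapsto q^{-1}$ and change sign under $q\mapsto-q$. Up to these symmetries, the cases are as follows.

| $(p,q)$ | (3,1) | (5,1) | (5,2) | (7,1) | (7,2) | (13,1) | (13,2) | (13,3) | (13,5) |
|---|---|---|---|---|---|---|---|---|---|
| $S$ | 1/3 | 1 | 0 | 5/3 | 1/3 | 11/3 | 4/3 | 1/3 | 0 |
| $\mu$ | 2 | 4 | 0 | 6 | −2 | 12 | 0 | 4 | 0 |

The values of $\mu$ come from its definition. Those of $S$ follow from the symmetries, from $S\langle1,1\rangle=(p-2)/3$, and from $S(T(a,b))=1$.

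In every case $|12S-5\mu|\le16$. There are $2n+2$ fixed points and $S(\mathcal D)=0$. Hence $40|I|=5|\mu(\mathcal D)|\le32(n+1)$. ∎

For $n\ge24$ this gives $|I|\le n-4$. Furuta–Mahowald classes of level $(m,n)$ exist whenever $n\ge2m+4$ [HLSX]. So even the sharp form of the argument in Proposition 2.2 detects no action on these manifolds, with either orientation. This does not show that those actions are smoothable.

## 6. Proof of Theorem B

Orient $X$ to be positive definite, and put $n=b_2(X)\ge2$.

There is no admissible action for $p=2$, since the $G$-signature formula would give $\sigma(X)=0$. There is none for $p=3$, since (1) would give $n\le(n+2)/3$.

Let $p\ge5$. By Edmonds's theorem we may assume that $X$ is smoothable. Then $X\cong\#^n\mathbb{CP}^2$ by the theorems of Donaldson and Freedman. We identify $H_2$ and $H^2$ by Poincaré duality.

### 6.1. Reduction to $n=2$

Say that an admissible action on a positive definite manifold $Y$ has **property (V)** if every characteristic class $c$ with $c^2=b_2(Y)$ is the first Chern class of an equivariant line bundle $L$ with $\lambda(Y,L)=0$. Two equivariant line bundles with the same $c_1$ differ by a character of $G$. So the vanishing does not depend on the choice of $L$, and we may shift all weights by a constant.

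The next lemma is a case of the equivariant Donaldson theorem (see [B1] and [B2]). We recall the argument.

**Lemma 6.1.** *Smooth admissible actions have property (V).*

*Proof.* The spin$^c$ structure with class $c$ is invariant, and the action of the cyclic group $G$ lifts to it. Its Dirac index is a virtual representation of dimension $(c^2-\sigma)/8=0$.

Reverse the orientation, so that $b_2^+=0$. Restrict the Seiberg–Witten map to the subspaces fixed by any one of the $p$ lifts of $G$. This gives a stable $S^1$-map of degree $\pm1$ on the $S^1$-fixed spheres, so its complex index is at most $0$ [BF].

As the lift varies, these indices are the multiplicities of all the characters of $G$ in the Dirac index. They add up to zero, so they all vanish. Now apply (2). ∎

**Lemma 6.2.** *Suppose an admissible action on $Y=\mathbb{CP}^2\#\mathbb{CP}^2$ fails (V) and has a fixed point of type $\langle a,b\rangle$ with $a+b\ne0$. Then, for every $n\ge2$, equivariant connected sum with $n-2$ linear actions on $\mathbb{CP}^2$ gives a nonsmoothable admissible action on $\#^n\mathbb{CP}^2$.*

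*Proof.* At the given point, take the connected sum with the linear $\mathbb{CP}^2$ that has data $-T(a,b)$. The new points have types $\langle a,a+b\rangle$ and $\langle b,a+b\rangle$. Since $(2a+b)+(a+2b)=3(a+b)\ne0$, at least one of them again has nonzero sum. So we can repeat the operation, and we obtain an admissible action on $X=\#^n\mathbb{CP}^2$.

Suppose this action is smoothable. Let $c\in H^2(Y)$ be characteristic with $c^2=2$. Add to it a generator from each new summand. Lemma 6.1 gives an equivariant line bundle $L$ on $X$ with this class and with $\lambda(X,L)=0$.

On each connected-sum sphere, $L$ is isomorphic to some $S^3\times\mathbb C_w$. Hence $L$ induces equivariant line bundles on the closed summands. The two points at each connected sum contribute opposite terms to (2), so $\lambda$ is additive. The linear summands contribute zero by Lemma 6.1. Thus $\lambda$ also vanishes on $Y$. Since $c$ was arbitrary, $Y$ has (V), a contradiction. ∎

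### 6.2. The construction for $p\ge7$

We use the following case of the extension theorem of Edmonds [E] and Kwasik–Lawson [KL]; see also [AH, Theorem 5.5].

> **Extension theorem.** Let $G$ act freely on an oriented integral homology 3-sphere $\Sigma$, and freely and linearly on $\Sigma_0=S^3$. Suppose there is an equivariant map $\Sigma\to\Sigma_0$ of degree one. Suppose also that $\Sigma/G$ and $\Sigma_0/G$ have the same $\rho$-invariants, and the same Reidemeister torsion in $\mathbb Q(\zeta)^*/\{\pm\zeta^j\}$. Then the action on $\Sigma$ extends to a locally linear action on a compact contractible topological 4-manifold with exactly one fixed point, modelled on the cone on $\Sigma_0$.

Consider the data
$$\mathcal D_0=-\langle1,1\rangle+\langle1,2\rangle+\langle1,3\rangle+\langle2,3\rangle ,$$
and label its points $x_0,x_1,x_2,x_3$ in this order. It is obtained from $-T(1,1)-T(1,2)$ by one cancellation. So it is the data of a smooth equivariant connected sum $\mathbb{CP}^2\#\mathbb{CP}^2$.

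**Proposition 6.3.** *For $p\ge7$, there is an admissible action on $Y=\mathbb{CP}^2\#\mathbb{CP}^2$ with data $\mathcal D_0$, and a characteristic class $c$ with $c^2=2$, such that the weights of any equivariant line bundle with class $c$ satisfy $w_1-w_0=\pm7/5$ in $\mathbb F_p$.*

*Proof.* **Step 1: equivariant handles.** Let $D^4$ be the unit ball of $\mathbb C_1\oplus\mathbb C_{-1}$, with centre $x_0$. Put $Q=\partial D^4/G$.

An oriented, homotopically nontrivial knot $\kappa\subset Q$ lifts to an invariant knot $K\subset\partial D^4$. The generator $g$ rotates $K$ by $2\pi r/p$, where $r$ depends only on the homotopy class of $\kappa$.

A framing of $\kappa$ lifts to a framing $f_0\in\mathbb Z$ of $K$. Twisting the framing of $\kappa$, or changing a crossing of $\kappa$, changes $f_0$ by a multiple of $p$. So $f_0\bmod p$ also depends only on the homotopy class.

An arbitrary framing $f\in\mathbb Z$ identifies a neighbourhood of $K$ equivariantly with $S(\mathbb C_r)\times D(\mathbb C_t)$, where $t=r(f_0-f)$. We can therefore attach the 2-handle $D(\mathbb C_r)\times D(\mathbb C_t)$ equivariantly with framing $f$. If $t\ne0$, it contains a single fixed point, of type $\langle r,-t\rangle$. The pair $(r,t)$ depends only on the homotopy class of $\kappa$ and on $f\bmod p$.

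**Step 2: a linear model.** For the first coordinate circle in $S(\mathbb C_a\oplus\mathbb C_b)$ with framing $f$, the normal coordinate is $z_2z_1^{-f}$. So $(r,t)=(a,b-fa)$.

Attach handles to $D^4$ along its two coordinate circles, with framings $1$ and $2$. The result $W_0$ has fixed points $x_0,x_1,x_2$ of types $-\langle1,1\rangle,\langle1,2\rangle,\langle1,3\rangle$. Its intersection matrix is
$$\Lambda_0=\begin{pmatrix}1&1\\1&2\end{pmatrix}=P_0^{\mathsf T}P_0,\qquad P_0=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

The boundary $\Sigma_0$ is a unimodular surgery on the Hopf link, so it is $S^3$. The $G$-action on it extends to an effective 2-torus action, so it is linear. Cap it off with a linear ball.

The coordinate circles of this ball are the cores of the surgery tori, so its centre has type $\pm\langle2,3\rangle$. The closed manifold has signature $2$, and $\mathcal D_0$ satisfies (1) with $\sigma=2$. Hence the sign is $+$.

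**Step 3: twisting the linking matrix.** The matrix
$$R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}\in SL_2(\mathbb F_p)$$
is orthogonal. The reduction map $SL_2(\mathbb Z)\to SL_2(\mathbb F_p)$ is onto, so we can choose $P\in SL_2(\mathbb Z)$ with $P\equiv RP_0$. Then $\Lambda=P^{\mathsf T}P$ is integrally equivalent to the identity form, and $\Lambda\equiv\Lambda_0\pmod p$.

Start with the images in $Q$ of the two coordinate circles. Passing one component through the other changes the linking number of their lifts by $\pm p$, and either sign can be achieved. So we can find a link $\kappa_1\cup\kappa_2$ in the same homotopy classes whose lift $K_1\cup K_2$ has linking number $\Lambda_{12}$.

Attach equivariant handles along $K_1$ and $K_2$ with framings $\Lambda_{11}$ and $\Lambda_{22}$. This gives a smooth, homologically trivial action on a simply connected manifold $W$ with intersection matrix $\Lambda$. By Step 1, its handles have the same pairs $(r_i,t_i)$ as those of $W_0$. Its boundary $\Sigma$ is a homology sphere on which $G$ acts freely.

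We can also arrange that $\Sigma$ has Rokhlin invariant zero. This invariant equals
$$\tfrac18\big(\sigma(\Lambda)-K'\cdot K'\big)+\operatorname{Arf}(K')\pmod 2,$$
where $K'$ is the characteristic sublink of $K_1\cup K_2$ [KM, Appendix C]. Since $\Lambda$ is odd, $K'$ contains some $K_i$. Tying a local trefoil in $\kappa_i$ ties $p$ trefoils in $K_i$. As $p$ is odd, this changes $\operatorname{Arf}(K')$, and it preserves all the properties above. We make this change if necessary.

**Step 4: capping off.** We check the hypotheses of the extension theorem for $\Sigma$ and $\Sigma_0$.

*The degree-one map.* Remove invariant balls around the fixed points of $W$ and $W_0$. This shows that $\Sigma/G$ and $\Sigma_0/G$ are bordant over $BG$ to the same union of three lens spaces. So they represent the same class in $H_3(BG)=\mathbb Z_p$.

Regard $\Sigma_0/G$ as the 3-skeleton of $BG$. The classifying map of $\Sigma/G$ then deforms to a map $\Sigma/G\to\Sigma_0/G$ of degree $1$ modulo $p$. Modify it on a ball by a multiple of the covering map $S^3\to\Sigma_0/G$ to make the degree $1$, and lift it to the covers.

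*The $\rho$-invariants.* By the $G$-signature theorem with boundary, these are determined by the fixed point data and the $G$-signatures of the bounding manifolds. The data of $W$ and $W_0$ agree, and every element of $G$ has signature $2$ on both.

*The torsion.* Use coefficients in $\mathbb Q(\zeta)$, twisted by $g\mapsto\zeta$. A solid torus whose core maps to $g^j\ne1$ is acyclic, with torsion $(\zeta^j-1)^{-1}$. Its boundary is acyclic with trivial torsion. Since $Q$ is acyclic, so is the exterior of $\kappa_1\cup\kappa_2$.

The manifold $\Sigma/G$ arises from $Q$ by replacing two solid tori, whose cores map to $g^{1/r_i}$, by solid tori whose cores map to $g^{1/t_i}$. Here the exponents lie in $\mathbb F_p$. Multiplicativity of torsion gives, up to $\pm\zeta^j$,
$$\tau(\Sigma/G)=\tau(Q)\prod_{i=1}^2\frac{\zeta^{1/r_i}-1}{\zeta^{1/t_i}-1}.$$
The same formula computes $\tau(\Sigma_0/G)$, so the torsions agree.

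The extension theorem now lets us cap off $W$ equivariantly with a contractible manifold. We obtain an admissible action with data $\mathcal D_0$ on a closed simply connected manifold $Y$ with form $\Lambda$. The Kirby–Siebenmann invariant of $Y$ is the Rokhlin invariant of $\Sigma$, which is zero. Hence $Y\cong\mathbb{CP}^2\#\mathbb{CP}^2$ [FQ, Chapter 10].

**Step 5: the weights.** Let $Z_j$ be the union of the radial cone on $K_j$ and the core of its handle. Since $\Lambda=P^{\mathsf T}P$, the group $H_2(Y)$ has an orthonormal basis $e_1,e_2$ in which $Z_j$ represents $P_{1j}e_1+P_{2j}e_2$. The class $c=e_1+e_2$ is characteristic of square $2$, and
$$c\cdot Z_1=P_{11}+P_{21}\equiv 7/5\pmod p .$$

The sphere $Z_1$ is equivariantly homeomorphic to $S^2$ with the rotation by $2\pi/p$, and its poles are $x_0$ and $x_1$. The weights at the poles of an equivariant line bundle on this sphere differ, up to sign, by its degree modulo $p$. This proves the proposition. ∎

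**Lemma 6.4.** *Let $p\ge7$. If an action has data $\mathcal D_0$ and $\lambda(Y,L)=0$, then $w_1-w_0=\pm1$.*

*Proof.* Shift the weights so that $w_0=0$. Multiply (2) by $[1][2][3]$, and use $[2][3]/[1]=[4]+[2]$. This gives
$$\zeta^{w_1}[3]+\zeta^{w_2}[2]+\zeta^{w_3}[1]=\zeta^4+\zeta^2-\zeta^{-2}-\zeta^{-4}.$$
The coefficients on each side add up to zero, so the identity also holds in the group ring $\mathbb Z[G]$.

View the three terms on the left as arrows in $\mathbb F_p$:
$$w_1-3\to w_1+3,\qquad w_2-2\to w_2+2,\qquad w_3-1\to w_3+1 .$$
Their displacements are $6,4,2$. The identity says that they form a flow with sources $-4,-2$ and sinks $2,4$. These four points are distinct, and no arrow is a loop. So the arrows form two directed paths from sources to sinks, one with one arrow and one with two. Each path has displacement $4$, $6$ or $8$.

The residues $4,6,8,10$ are distinct modulo $p$. If the first arrow is a path by itself, it is therefore $-4\to2$ or $-2\to4$. Otherwise its path has displacement $8$ or $10$, hence $8$, and runs from $-4$ to $4$. The first arrow then starts at $-4$ or ends at $4$. In every case $w_1=\pm1$. ∎

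For $p\ge7$ we have $7/5\ne\pm1$ in $\mathbb F_p$. By Lemma 6.4, the action of Proposition 6.3 fails (V). Lemma 6.2, applied at $x_1$, gives a nonsmoothable admissible action on $\#^n\mathbb{CP}^2$ for every $n\ge2$. Performing the same connected sums on the smooth action with data $\mathcal D_0$ gives a smooth action with the same data.

### 6.3. The prime $5$

Here we start from the data of the Edmonds–Ewing example. Modulo $5$ we have $\langle2,4\rangle=-\langle1,2\rangle$, so $-T(1,1)-T(2,2)$ contains two disjoint cancelling pairs. Proposition 2.3 gives an admissible action on $Y=\mathbb{CP}^2\#\mathbb{CP}^2$ whose fixed points $x_0,\dots,x_3$ have types
$$\langle1,1\rangle,\quad-\langle1,1\rangle,\quad-\langle1,1\rangle,\quad-\langle2,2\rangle .$$

Normalize the weights by $w_3=0$. The equation $\lambda(Y,L)=0$ becomes
$$\zeta^{w_0}-\zeta^{w_1}-\zeta^{w_2}=[1]^2/[2]^2=1-\zeta^2-\zeta^3 .$$
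The two outer expressions have the same coefficient sum, so they agree in $\mathbb Z[G]$. Hence $(w_0,w_1,w_2,w_3)=\pm(0,2,-2,0)$.

Suppose (V) holds. Let $e_1,e_2$ be an orthonormal basis, and let $L_\pm$ be the normalized bundles with classes $e_1\pm e_2$. One of $L_+\otimes L_-$ and $L_+\otimes L_-^{-1}$ has all weights zero, so it descends to $Y/G$. The quotient map has degree $5$, so the square of the first Chern class of this bundle is divisible by $5$. But that class is $2e_1$ or $2e_2$, whose square is $4$.

Thus (V) fails, and Lemma 6.2 applies at $x_0$. This completes the proof of Theorem B. ∎
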